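\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\AAA}{\mathcal A}
\newcommand{\CCC}{\mathcal C}
\newcommand{\FFF}{\mathcal F}
\newcommand{\TTT}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A complete persistence criterion]{A complete persistence criterion for branching populations with exponential intensity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let independent branching random walks on $\R^d$ start from a Poisson point process whose intensity $e^{-\langle\lambda,u\rangle}du$ is preserved by the dynamics. With no further assumption, we show that the system is persistent if and only if there is no branching or a certain series along a random walk converges. We reduce this to an explicit integral test, which needs no moments if $d=1$, and only a logarithmic moment of optimal order in the directions orthogonal to $\lambda$ if $d\geq 2$. In particular, we prove in every dimension Kabluchko's conjecture that the system becomes locally extinct in the boundary case. For non-critical clusters on $\R$ satisfying moment conditions, we also determine all locally finite equilibrium states. This includes the boundary case and requires neither a finite intensity nor a right-most particle.
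\end{abstract}
\maketitle

\section{Introduction}

\subsection{Persistence criterion}
Let $\chi$ be a point process on $\R^d$ with intensity $J$ and with $N=\chi(\R^d)\in[0,\infty]$ atoms. In one step of the branching dynamics with cluster distribution $\chi$, every particle gives way to an independent copy of $\chi$, shifted to the position of that particle. Let $\pi_n$ be the population after $n$ steps. Put
$$
\varphi(t)=\log\int_{\R^d}e^{\langle t,z\rangle}J(dz),\qquad e_\lambda(du)=e^{-\langle\lambda,u\rangle}du .
$$
If $\varphi(\lambda)=0$ and $\pi_0$ is a Poisson point process with intensity $e_\lambda$, then every $\pi_n$ has intensity $e_\lambda$. The dynamics is \emph{persistent} if $\pi_n$ converges weakly to a point process which still has this intensity. It becomes \emph{locally extinct} if the limit is empty.

The case $\lambda=0$ is the classical problem of critical cluster fields; see Kallenberg~\cite{kallenberg}, and~\cite{lmw} for the general theory. Kabluchko~\cite[Theorem~1]{kabluchko} considered arbitrary $\lambda$ under the assumption
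\begin{equation}\label{eq:finite}
\varphi(t)<\infty\quad\text{for all }t\in\R^d .
\end{equation}
His theorem asserts persistence if $\langle\lambda,\nabla\varphi(\lambda)\rangle>0$ and local extinction if $\langle\lambda,\nabla\varphi(\lambda)\rangle<0$. In the boundary case he proved local extinction for one-dimensional branching Brownian motion and conjectured it for general branching random walks.

We give a necessary and sufficient condition which assumes nothing beyond $\varphi(\lambda)=0$. If $N\leq1$ a.s., then every $\pi_n$ is a Poisson process and persistence is trivial, so we exclude this case. Define the size-biased cluster $\hat\chi$ with distinguished atom $\xi$ by
\begin{equation}\label{eq:bias}
\E[F(\hat\chi,\xi)]=\E\int_{\R^d}F(\chi,z)e^{\langle\lambda,z\rangle}\chi(dz),\qquad F\geq0 .
\end{equation}
Let $(\hat\chi_n,\xi_n)$, $n\in\N$, be independent copies of this pair, and let $S_n=\xi_1+\ldots+\xi_n$. We write $J^{[n]}$ for the $n$-th convolution power of $J$, with $J^{[0]}=\delta_0$.

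\begin{theorem}\label{theo:main}
Let $\varphi(\lambda)=0$ and $\P[N\geq2]>0$. Let $B$ be any ball centered at the origin. The series
$$
\Sigma(B)=\sum_{n=1}^\infty(\hat\chi_n*J^{[n-1]})(S_n+B)
$$
is either a.s.\ finite or a.s.\ infinite. In the first case the dynamics is persistent. In the second case it becomes locally extinct.
\end{theorem}

The convergence of $\Sigma(B)$ can be decided from the law of a single cluster. Let $W$ and $\hat W$ be the integrals of $e^{\langle\lambda,z\rangle}$ with respect to $\chi$ and $\hat\chi$, and put
$$
X=\langle\lambda,\xi\rangle,\qquad V_n=\langle\lambda,S_n\rangle,\qquad Q=\log\hat W-X\geq0,\qquad A(x)=\E[\min(X^+,x)] .
$$
Let $z^\perp$ denote the component of $z$ orthogonal to $\lambda$.

\begin{theorem}\label{theo:explicit}
Let $\varphi(\lambda)=0$, $\P[N\geq2]>0$ and $\P[X\neq0]>0$. If $d\geq2$, assume that
\begin{equation}\label{eq:transversal}
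\E[(\log^+|\xi^\perp|)^2]<\infty .
\end{equation}
Then the dynamics is persistent if and only if
\begin{equation}\label{eq:test}
V_n\to+\infty\ \text{ a.s.}\qquad\text{and}\qquad\E\Big[\frac{Q}{A(Q)};\,Q>0\Big]<\infty .
\end{equation}
Otherwise it becomes locally extinct. If $\E|X|<\infty$, then~\eqref{eq:test} means that $\E[X]>0$ and $\E[W\log^+W]<\infty$.
\end{theorem}

The exponent $2$ in~\eqref{eq:transversal} cannot be lowered; see Proposition~\ref{prop:example}. For $d=1$ and $\E|X|<\infty$, the sufficiency of~\eqref{eq:test} follows from the work of Luo~\cite[Section~2]{luo}, who showed that the backward tree is then locally finite. Our main contribution is the necessity. Condition~\eqref{eq:test} is the criterion of Goldie and Maller~\cite{goldie_maller} for the convergence of a perpetuity. A similar condition, with the opposite drift, governs the uniform integrability of the additive martingale; see Alsmeyer and Iksanov~\cite{alsmeyer_iksanov}.

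\subsection{The case of finite exponential moments}
In the setting of~\cite{kabluchko} we obtain an explicit answer for every zero of $\varphi$.

\begin{theorem}\label{theo:finite}
Assume~\eqref{eq:finite}, $\varphi(\lambda)=0$ and $\P[N\geq2]>0$.
\begin{enumerate}
\item If $J$ is not concentrated on $\{z:\langle\lambda,z\rangle=0\}$, then the dynamics is persistent if and only if
$$
\langle\lambda,\nabla\varphi(\lambda)\rangle>0\qquad\text{and}\qquad\E[W\log^+W]<\infty .
$$
\item If $J$ is concentrated on $\{z:\langle\lambda,z\rangle=0\}$, let $r$ be the dimension of the affine hull of its support. Then the dynamics is persistent if and only if $r\geq3$ and $\E[N^{1+2/r}]<\infty$.
\end{enumerate}
In all remaining cases the dynamics becomes locally extinct.
\end{theorem}

Part~1 proves the conjecture of~\cite{kabluchko} on the boundary case, in any dimension and with no condition on the offspring distribution. Part~2 concerns critical clusters. It belongs to the classical theory~\cite{kallenberg} and is included for completeness.

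\begin{remark}
In the March 2011 version of~\cite{kabluchko}, persistence is asserted without the condition $\E[W\log^+W]<\infty$. This condition cannot be omitted. Take $\chi=N\delta_G$, where $G$ is standard normal and independent of $N$, $\E[N]=e^{-1/2}$ and $\E[N\log^+N]=\infty$. Then $\varphi(1)=0$ and $\varphi'(1)=1$, but the dynamics becomes locally extinct. (The computation of $\E[Y_n]$ in~\cite[Section~3.3]{kabluchko} factorizes the expectation of a product of dependent variables.)
\end{remark}

\section{Properties of the branching dynamics}

\subsection{Notation}
We write $T_y$ for the shift of a measure by $y$, and $\eta(f)$ for $\int f\,d\eta$. Sums over atoms respect multiplicities. The class of non-negative continuous functions with compact support is $C_c^+$. Let $\chi_n$ be the $n$-th generation descending from one particle at the origin; its intensity is $J^{[n]}$. For a bounded Borel set $B$ and a function $f\geq0$ put
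$$
m_n^B(y)=J^{[n]}(B-y),\quad h_n^B(y)=\P[(T_y\chi_n)(B)>0],\quad u_n^f(y)=1-\E[e^{-(T_y\chi_n)(f)}].
$$
The law of the dynamics started from a configuration $\eta$ is $\P_\eta$. Positive constants $c,C$ may change from line to line.

\subsection{The leading particle}
The next result settles the conjecture in~\cite[Remark~1]{kabluchko} that the following limit vanishes at the critical parameter.

\begin{proposition}\label{prop:max}
Let $d=1$ and $t>0$, and assume~\eqref{eq:finite} and $\P[N\geq2]>0$. Put $W_t=\int e^{tz}\chi(dz)$. Then $\lim_{n\to\infty}e^{-n\varphi(t)}\E[e^{t\max\chi_n}]$ exists. It is positive if and only if $t\varphi'(t)>\varphi(t)$ and $\E[W_t\log^+W_t]<\infty$.
\end{proposition}

\subsection{Equilibrium states}
An \emph{equilibrium state} is an a.s.\ locally finite point process whose law is preserved by the dynamics. Let $d=1$, $K=\{\lambda:\varphi(\lambda)=0\}$ and $K_{\rm st}=\{\lambda\in K:\lambda\varphi'(\lambda)>0\}$. For $\nu=\sum_{\lambda\in K}c_\lambda e_\lambda$ with $c_\lambda\geq0$, let $\Pi^\chi_\nu$ be the limit of the dynamics started from a Poisson process with intensity $\nu$; see Section~\ref{sec:tree}.

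When $K$ has two elements, equilibrium states with locally finite intensity were studied in~\cite[Theorem~2]{kabluchko}. For binary branching Brownian motion, Chen, Garban and Shekhar~\cite{cgs} classified the equilibrium states with a right-most particle in the boundary case, and they expected the same picture for branching random walks. Chen, Chowdhury, Shekhar and Zhu~\cite{ccsz} then classified all locally finite equilibrium states of branching Brownian motion. These two papers rely on sharp estimates for the F-KPP equation. We treat general clusters.

\begin{theorem}\label{theo:equilibrium}
Let $d=1$ and assume~\eqref{eq:finite}. Suppose that $J$ charges both open half-lines and is not concentrated on a set $a\Z+b$. Suppose also that $\varphi(0)\neq0$ and $\E[N(\log^+N)^{2+\eps}]<\infty$ for some $\eps>0$.
\begin{enumerate}
\item If $K$ has two elements, then the equilibrium states are exactly the mixtures of the processes $\Pi^\chi_\nu$, where $\nu=\sum_{\lambda\in K_{\rm st}}c_\lambda e_\lambda$ and $c_\lambda\geq0$.
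\item If $K=\{\lambda\}$, say with $\lambda>0$, then there is an a.s.\ non-empty equilibrium state $\Pi_*$, whose intensity is not locally finite. The equilibrium states are exactly the processes $T_Z\Pi_*$, where $Z\in[-\infty,\infty)$ is independent of $\Pi_*$ and $T_{-\infty}\Pi_*$ is empty.
\end{enumerate}
\end{theorem}

Branching Brownian motion with drift at most $-\sqrt2$, observed at integer times, satisfies these assumptions. Unlike Theorem~\ref{theo:main}, Theorem~\ref{theo:equilibrium} does not cover critical clusters, and we do not claim that its moment condition is optimal.

\subsection{The boundary case}
Extremely long jumps orthogonal to $\lambda$ can restore persistence in the boundary case.

\begin{proposition}\label{prop:example}
There is a cluster distribution on $\R^2$ with $N=2$ such that, for $\lambda=(1,0)$, we have $\varphi(\lambda)=0$, the variable $X$ is centered Gaussian and non-degenerate, $\E[(\log^+|\xi^\perp|)^p]<\infty$ for all $0<p<2$, and the dynamics is persistent.
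\end{proposition}

\section{Proof of Theorem~\ref{theo:main}}

\subsection{The backward tree}\label{sec:tree}
We recall Kallenberg's construction~\cite{kallenberg,lmw}, with a proof of the dichotomy that uses only $\varphi(\lambda)=0$. Let $\kappa_n=\hat\chi_n-\delta_{\xi_n}$, let $\hat W_n,X_n,Q_n$ be the variables associated with $(\hat\chi_n,\xi_n)$, and let $\AAA$ be the $\sigma$-algebra generated by all these pairs. Attach to every atom $z$ of every $\kappa_k$ an independent branching random walk $\chi^{(k,z)}$, and set
$$
\rho_n=\delta_0+\sum_{k=1}^n\sum_{z\in\kappa_k}T_{z-S_k}\chi^{(k,z)}_{k-1},\qquad\rho=\sup_n\rho_n .
$$
Decomposing $\chi_n$ according to the first generation, we obtain from~\eqref{eq:bias}, by induction,
\begin{equation}\label{eq:palm}
\E\int F(T_{-x}\chi_n,x)e^{\langle\lambda,x\rangle}\chi_n(dx)=\E[F(\rho_n,S_n)],\qquad F\geq0 .
\end{equation}
A change of variables turns this into
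\begin{equation}\label{eq:palm2}
\int e_\lambda(dy)\,\E\int F(T_y\chi_n,x,y)\,(T_y\chi_n)(dx)=\int e_\lambda(dx)\,\E[F(T_x\rho_n,x,x-S_n)] .
\end{equation}
Each $\rho_n$ is a.s.\ locally finite, because
\begin{equation}\label{eq:mean}
\E\Big[\int e^{\langle\lambda,x\rangle}\rho_n(dx)\,\Big|\,\AAA\Big]\leq1+\sum_{k=1}^n\hat W_ke^{-V_k}.
\end{equation}

\begin{lemma}\label{lem:dichotomy}
Either $\rho$ is a.s.\ locally finite and the dynamics is persistent, or $\rho(B)=\infty$ a.s.\ for every ball $B$ centered at $0$ and the dynamics becomes locally extinct.
\end{lemma}

\begin{proof}
Let $\psi(t)=(1-e^{-t})/t$, with $\psi(0)=1$ and $\psi(\infty)=0$. For $f\in C_c^+$ we have $\E[e^{-\pi_n(f)}]=\exp\{-e_\lambda(u_n^f)\}$. By~\eqref{eq:palm2}, $e_\lambda(u_n^f)=\int f(x)\E[\psi((T_x\rho_n)(f))]e_\lambda(dx)$, which decreases to
\begin{equation}\label{eq:L}
L_\lambda(f)=\int f(x)\,\E[\psi((T_x\rho)(f))]\,e_\lambda(dx).
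\end{equation}
The $\pi_n$ are tight, since they have a common intensity. Hence they converge to a point process with Laplace functional $e^{-L_\lambda}$.

For each $n$, the measure $\rho$ is locally finite if and only if $T_{S_n}(\rho-\rho_n)$ is. The latter involves only the levels $k>n$, so this event has probability $0$ or $1$. If the probability is $1$, then $L_\lambda(sf)/s\to e_\lambda(f)$ as $s\downarrow0$, which is persistence. Suppose that it is $0$. For $g\in C_c^+$ and $s>0$,
$$
L_\lambda(f)\leq L_\lambda(f+sg)\leq\int f(x)\,\P[(T_x\rho)(g)<\infty]\,e_\lambda(dx)+s\,e_\lambda(g).
$$
Letting $s\downarrow0$ and then $g\uparrow1$ gives $L_\lambda=0$, which is local extinction. Taking $f$ with small support in~\eqref{eq:L}, we get $\rho(B)=\infty$ a.s.
\end{proof}

In the same way, $\Pi^\chi_\nu$ exists for $\nu=\sum c_\lambda e_\lambda$ and has Laplace functional $\exp\{-\sum c_\lambda L_\lambda\}$.

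Since $\E[\rho(B)|\AAA]\leq1+\Sigma(B)$, Lemma~\ref{lem:dichotomy} shows that $\P[\Sigma(B)<\infty]>0$ implies persistence. It remains to show that persistence implies $\Sigma(B)<\infty$ a.s.\ for every centered ball $B$.

\subsection{From hitting probabilities to first moments}
Assume that $\rho$ is a.s.\ locally finite. The Borel--Cantelli lemma will give the convergence of a series of hitting probabilities, whereas $\Sigma(B)$ is a series of means. We compare the two by a reverse martingale.

Fix a centered ball $B$ and write $h_n=h_n^B$, $m_n=m_n^B$. Let $U$ be independent of the backward tree, with law $e_\lambda(\cdot\cap B)/e_\lambda(B)$. Put $Y_n=U-S_n$ and
$$
H_n=\sum_{z\in\hat\chi_n}h_{n-1}(Y_n+z),\qquad M_n=\sum_{z\in\hat\chi_n}m_{n-1}(Y_n+z).
$$
Note that $M_n<\infty$, because $m_n(y)\leq Ce^{\langle\lambda,y\rangle}$, and that $\sum_nM_n=\Sigma(B-U)$.

\medskip\noindent\emph{Step 1: $\sum_nH_n<\infty$ a.s.}
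Given $\AAA$ and $U$, the families $T_{Y_n+z}\chi_{n-1}^{(n,z)}$ are independent, and only finitely many of them charge a given bounded set $B'$. By the second Borel--Cantelli lemma,
\begin{equation}\label{eq:bc}
\sum_{n=1}^\infty\sum_{z\in\kappa_n}h^{B'}_{n-1}(Y_n+z)<\infty\quad\text{a.s.}
\end{equation}
With $B'=B$ this covers all terms of $\sum_n H_n$ except those with $z=\xi_n$, which equal $h_{n-1}(Y_{n-1})$. Let $E_n$ be the event that $\kappa_n$ has an atom within distance $r$ of $\xi_n$. Since $\P[N\geq2]>0$, we can choose $r$ with $\P[E_1]>0$. Applying~\eqref{eq:bc} to the closed $r$-neighborhood of $B$ gives $\sum_n1_{E_n}h_{n-1}(Y_{n-1})<\infty$. The event $E_n$ is independent of $U$ and of the first $n-1$ pairs. L\'evy's conditional Borel--Cantelli lemma, for variables in $[0,1]$, now gives $\sum_nh_{n-1}(Y_{n-1})<\infty$ a.s.

\medskip\noindent\emph{Step 2: $\liminf_nH_n/M_n>0$ a.s.}
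Let $Z_n=(T_U\rho_n)(B)\geq1$. These variables increase to an a.s.\ finite limit $Z_\infty$. By~\eqref{eq:palm2}, for $g\geq0$,
$$
e_\lambda(B)\,\E[g(Y_n)]=e_\lambda(gm_n),\qquad e_\lambda(B)\,\E[g(Y_n)/Z_n]=e_\lambda(gh_n).
$$
The pair $(\hat\chi_n,\xi_n)$ is independent of $(Y_{n-1},Z_{n-1})$, and $Y_n=Y_{n-1}-\xi_n$. Therefore
\begin{align*}
e_\lambda(B)\,\E\Big[\frac{g(Y_n,\hat\chi_n)}{Z_{n-1}}\Big]
&=\E\sum_{z\in\chi}e^{\langle\lambda,z\rangle}\int g(y-z,\chi)h_{n-1}(y)\,e_\lambda(dy)\\
&=\E\int g(y,\chi)\sum_{z\in\chi}h_{n-1}(y+z)\,e_\lambda(dy).
\end{align*}
The same identity holds with $Z_{n-1}$ replaced by $1$ and $h_{n-1}$ by $m_{n-1}$. Comparing the two, we see that $M_n>0$ a.s.\ and
$$
H_n/M_n=\E[1/Z_{n-1}\,|\,Y_n,\hat\chi_n].
$$
Let $\TTT_n$ be generated by $Y_n$, $\hat\chi_n$ and the pairs $(\hat\chi_k,\xi_k)$, $k>n$. These pairs are independent of $(Y_n,\hat\chi_n,Z_{n-1})$, and $\TTT_n$ decreases in $n$. By reverse martingale convergence,
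$$
H_n/M_n=\E[1/Z_{n-1}|\TTT_n]\geq\E[1/Z_\infty|\TTT_n]\longrightarrow\E\big[1/Z_\infty\,\big|\,\textstyle\bigcap_k\TTT_k\big]>0\quad\text{a.s.}
$$

The two steps give $\Sigma(B-U)<\infty$ a.s. The event $\{U\in\frac12B\}$ has positive probability and is independent of $\AAA$, and on it $B-U\supset\frac12B$. Hence $\Sigma(\frac12B)<\infty$ a.s. As $B$ was arbitrary, Theorem~\ref{theo:main} is proved.\qed

\section{Proof of Theorems~\ref{theo:explicit}, \ref{theo:finite} and Propositions~\ref{prop:max}, \ref{prop:example}}

Given $\hat\chi_n$, the atom $\xi_n$ has law $\hat W_n^{-1}e^{\langle\lambda,z\rangle}\hat\chi_n(dz)$. Thus the conditional law of $S_n$ given $\hat\chi_n$ is
$$
P_n(dx)=\hat W_n^{-1}e^{\langle\lambda,x\rangle}(\hat\chi_n*J^{[n-1]})(dx).
$$
Up to factors bounded away from $0$ and $\infty$, the terms of $\Sigma(B)$ are therefore those of
\begin{equation}\label{eq:series}
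\sum_{n=1}^\infty e^{\Delta_n}g_n,\qquad\text{where}\quad\Delta_n=\log\hat W_n-V_n=Q_n-V_{n-1},\quad g_n=P_n(S_n+B)\leq1 .
\end{equation}

\subsection{Proof of Theorem~\ref{theo:explicit}}
We use two results on random walks.
\begin{itemize}
\item Goldie and Maller~\cite[Theorem~2.1]{goldie_maller}: for any i.i.d.\ pairs $(X_n,Q_n)$ in $\R\times[0,\infty)$, with $V_n=X_1+\ldots+X_n$, the series $\sum_ne^{Q_n-V_{n-1}}$ converges a.s.\ if and only if~\eqref{eq:test} holds. Otherwise it diverges a.s., by the zero-one law.
\item Stone~\cite{stone}: a real random walk $V_n$ which is not identically zero and does not tend to $+\infty$ satisfies $\liminf_nV_n/\sqrt n=-\infty$ a.s.
\end{itemize}
If~\eqref{eq:test} holds, then~\eqref{eq:series} converges and the dynamics is persistent.

Suppose that~\eqref{eq:test} fails. We claim that
\begin{equation}\label{eq:io}
\Delta_n\geq\sqrt n\quad\text{infinitely often, a.s.}
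\end{equation}
If $V_n$ does not tend to $+\infty$, this follows from Stone's theorem, as $\Delta_n\geq-V_{n-1}$. Otherwise $A(1)>0$ and the expectation in~\eqref{eq:test} is infinite. Let $V_n'$ be the walk with steps $X_n^++1$. By the concavity of $A$,
$$
\E[\min(X^++1,x)]\leq A(x)+\min(1,x)\leq CA(x),
$$
so~\eqref{eq:test} also fails for the pairs $(X_n^++1,Q_n)$. Hence $\sum_ne^{Q_n-V'_{n-1}}=\infty$, and $Q_n-V'_{n-1}\geq-n/2$ infinitely often. Since $\Delta_n\geq Q_n-V'_{n-1}+n-1$, we obtain~\eqref{eq:io}.

Next we bound $g_n$ from below. Given $\hat\chi_n$, the vector $(\Delta_n,S_n^\perp)\in\R\times\R^{d-1}$ is an invertible affine function of $S_n$, whose linear part depends only on $\lambda$. Let $k_n\in\Z^d$ be the integer part of this vector, and let $p_n(k)=\P[k_n=k|\hat\chi_n]$. If $B$ is large enough, then $g_n\geq p_n(k_n)$. Moreover,
$$
\P\big[p_n(k_n)<n^{-2}(1+|k_n|)^{-d-1}\big]\leq\sum_{k\in\Z^d}n^{-2}(1+|k|)^{-d-1}=Cn^{-2}.
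$$
By the Borel--Cantelli lemma, a.s.\ for all large $n$,
$$
e^{\Delta_n}g_n\geq c\,n^{-2}\,e^{\Delta_n}(1+|\Delta_n|)^{-d-1}(1+|S_n^\perp|)^{-d-1}.
$$
By~\eqref{eq:transversal}, $\log^+|S_n^\perp|\leq\log n+\max_{k\leq n}\log^+|\xi_k^\perp|=o(\sqrt n)$ a.s. So the terms of~\eqref{eq:series} are unbounded by~\eqref{eq:io}, and Theorem~\ref{theo:main} gives local extinction.

Finally, let $\E|X|<\infty$. Then $V_n\to+\infty$ if and only if $\E[X]>0$, and in that case $x/A(x)$ is of order $1+x$. Since $|Q-\log^+\hat W|\leq|X|$ and $\E[\log^+\hat W]=\E[W\log^+W]$, the last assertion follows.\qed

\subsection{Proof of Theorem~\ref{theo:finite}}
Under~\eqref{eq:finite}, $\xi$ has all moments and $\E[X]=\langle\lambda,\nabla\varphi(\lambda)\rangle$. So Part~1 is contained in Theorem~\ref{theo:explicit}.

In Part~2 we have $V_n=0$ and $W=N$, and the series~\eqref{eq:series} is $\sum_n\hat W_ng_n$. The variables $a_n=\min(1,\hat W_nn^{-r/2})$ are independent. Since $\hat W\geq1$, we have $\sum_n\E[a_n]<\infty$ if and only if $r\geq3$ and $\E[\hat W^{2/r}]=\E[N^{1+2/r}]<\infty$. After $n$ steps, a genuinely $r$-dimensional random walk gives mass $O(n^{-r/2})$ to every translate of $B$, uniformly~\cite{esseen}. Hence $g_n\leq Cn^{-r/2}$, and $\sum_n\E[a_n]<\infty$ implies persistence.

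Conversely, let $\sum_n\E[a_n]=\infty$. The events $G_n=\{\E[|\xi_n|^2\,|\,\hat\chi_n]\leq n\}$ satisfy $\sum_n\P[G_n^c]<\infty$. On $G_n$, by Chebyshev's inequality, three quarters of the mass of $P_n$ lie in $Cn^{r/2}$ disjoint unit cubes. For $B$ large and $c$ small, it follows that $\P[g_n\geq cn^{-r/2}|\hat\chi_n]\geq\frac12$ on $G_n$. Put $s_m=\sum_{n\leq m}\E[a_n]$. The sum $\sum_{n\leq m}a_n1_{\{g_n\geq cn^{-r/2}\}}$ has mean at least $s_m/2-C$ and second moment at most $s_m+s_m^2$. By the Paley--Zygmund inequality it is unbounded in $m$ with positive probability. On that event $\sum_n\hat W_ng_n=\infty$.\qed

\subsection{Proof of Proposition~\ref{prop:max}}
Shifting $\chi$ by $-\varphi(t)/t$, we may assume that $\varphi(t)=0$. For the dynamics started from a Poisson process with intensity $e_t$,
$$
\P[\pi_n((z,\infty))=0]=\exp\{-t^{-1}e^{-tz}\,\E[e^{t\max\chi_n}]\}.
$$
Since $e_t$ is diffuse and finite on $(z,\infty)$, the left-hand side tends to $\P[\Pi^\chi_{e_t}((z,\infty))=0]>0$. So the limit exists, and it is positive if and only if the dynamics is persistent. Now apply Theorem~\ref{theo:finite}.\qed

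\subsection{Proof of Proposition~\ref{prop:example}}
Let $\chi=2\delta_{(G,Y)}$ with $G$ and $Y$ independent. Here $G$ is Gaussian with mean $-2\log2$ and variance $2\log2$, while $\log Y$ has a bounded density and $\P[\log Y>t]=t^{-2}\log^2t$ for large $t$. Then $\varphi(\lambda)=0$, $X$ is centered Gaussian, and $\xi^\perp$ is distributed as $Y$.

Let $R_n$ be the second coordinate of $S_n$. The density of $Y$ is at most $C/y$, and one of the $n$ steps is at least $R_n/n$. Hence $\P[|R_n-s|\leq1]\leq Cn^2/s$ for $s\geq2$. For the unit ball $B$ this gives $g_{n+1}\leq Cn^2/R_n$. With $t_n=\sqrt n(\log n)^{1/4}$ we have, for large $n$,
$$
\P[\log R_n\leq t_n]\leq\exp\{-n\P[\log Y>t_n]\}\leq\exp\{-\tfrac14(\log n)^{3/2}\}.
$$
So $R_n>e^{t_n}$ eventually. By the law of the iterated logarithm, $\Delta_{n+1}=\log2-V_n=o(t_n)$. Thus~\eqref{eq:series} converges.\qed

\section{Proof of Theorem~\ref{theo:equilibrium}}

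After a reflection we may assume that the largest zero $\lambda$ of $\varphi$ is positive. We show that a suitable intensity becomes finite after conditioning on the infinite past, and we identify it by Deny's theorem. The reduction to a convolution equation goes back to Liggett~\cite{liggett} for systems without branching. See~\cite{bcg} for the removal of the finite mean assumption for critical branching Brownian motion.

\subsection{Three lemmas on stationary systems}
Start the dynamics from an equilibrium state. Give the particles independent uniform labels, and store with each particle the label of its parent. This yields a stationary Markov chain, which we extend to $n\in\Z$. Every particle of $\pi_n$ now has an infinite ancestral line, which includes the particle itself. Let $\FFF_n$ be the history up to time $n$, and let $\FFF_{-\infty}=\bigcap_n\FFF_n$. For every $\zeta\geq0$, truncation and reverse martingale convergence give $\E[\zeta|\FFF_{-\infty}]\leq\liminf_n\E[\zeta|\FFF_{-n}]$. Hence
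\begin{equation}\label{eq:fatou}
\P\big[\E[\zeta|\FFF_{-\infty}]>k\big]\leq\liminf_{n\to\infty}\P\big[\E[\zeta|\FFF_{-n}]>k\big].
\end{equation}

\begin{lemma}\label{lem:apriori}
Let $B$ be bounded and $p>0$. The sequence $\pi_0(h_n^B)$ is tight. For almost every realization $\eta$ of $\pi_0$, the upper densities in $\N$ of the sets
$$
\{n:\P_\eta[\pi_n(B)>k]\geq p\}\qquad\text{and}\qquad\{n:\eta(h_n^B)>k\}
$$
tend to $0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
By Birkhoff's theorem and bounded convergence, $\frac1n\sum_{j=1}^n\P[\pi_j(B)>k|\pi_0]$ converges a.s.\ to a variable with mean $\P[\pi_0(B)>k]$. These limits decrease to $0$ as $k\to\infty$, which settles the first set. Under $\P_\eta$, the variable $\pi_n(B)$ dominates a sum of independent Bernoulli variables with total mean $\eta(h_n^B)$. As in~\cite{cgs}, Chebyshev's inequality shows that $\eta(h_n^B)>2k\geq8$ implies $\P_\eta[\pi_n(B)>k]\geq\frac12$. The other two claims follow.
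\end{proof}

\begin{lemma}\label{lem:deny}
Let $\sigma$ be a finite measure on $\R\times\Z$ whose support generates a dense subgroup. Let $\gamma$ be a locally finite random measure on $\R\times\Z$, stationary in the second coordinate, with $\gamma*\sigma=\gamma$ a.s. Then a.s.\ $\gamma(\cdot\times\{n\})$ does not depend on $n$ and is a non-negative linear combination of the measures $e_\theta$ with $\int e^{\theta x}\sigma(dx\times\Z)=1$.
\end{lemma}

\begin{proof}
Deny's theorem~\cite{deny} states that every locally finite solution of $\gamma*\sigma=\gamma$ is a mixture of solutions with densities of the form $e^{-\theta x}s^n$, where $\theta\in\R$ and $s>0$. If the mixing measure charges $\{s\neq1\}$, then $\gamma([0,1]\times\{n\})\to\infty$ as $n\to+\infty$ or as $n\to-\infty$. For a finite stationary sequence this has probability $0$.
\end{proof}

For $a\in(-\infty,\infty]$ let $\pi_n^a$ consist of the particles of $\pi_n$ whose ancestral lines never exceed $a$. Define $u_n^{f,a}$ in the same way as $u_n^f$, but with particles killed above $a$.

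\begin{lemma}\label{lem:identify}
Let $f\in C_c^+$. Suppose that $\nu=\E[\pi_n^a|\FFF_{-\infty}]$ is locally finite and does not depend on $n$, and that $\sup_{y\in\pi^a_{-n}}u_n^{f,a}(y)\to0$ in probability. Then
$$
\E[e^{-\pi_0^a(f)}|\FFF_{-\infty}]=\exp\big\{-\lim_{n\to\infty}\nu(u_n^{f,a})\big\}.
$$
\end{lemma}

\begin{proof}
For $v\in\pi_{-n}^a$ let $f_v$ be the sum of $f$ over the descendants of $v$ in $\pi_0^a$. By subadditivity, $\zeta_n=\sum_{v\in\pi^a_{-n}}(1-e^{-f_v})$ decreases to some $\zeta$, and $\zeta_0\leq\pi_0^a(f)$. On the event $\{\nu(f)\leq k\}\in\FFF_{-\infty}$ these variables are integrable. There we have, in $L^1$,
$$
\pi_{-n}^a(u_n^{f,a})=\E[\zeta_n|\FFF_{-n}]\longrightarrow\E[\zeta|\FFF_{-\infty}]=\lim_{n\to\infty}\nu(u_n^{f,a}).
$$
Now let $n\to\infty$ in $\E[e^{-\pi_0^a(f)}|\FFF_{-n}]=\prod_{y\in\pi^a_{-n}}(1-u_n^{f,a}(y))$.
\end{proof}

\subsection{The right-most particle}
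Let $S_n^\theta$ be the random walk with step distribution $e^{\theta z-\varphi(\theta)}J(dz)$. By the Berry--Esseen theorem, uniformly for $\theta$ in a compact set,
\begin{equation}\label{eq:be}
\sup_x\P[S_n^\theta\in[x,x+1]]\leq\frac{C}{\sqrt{n+1}},\qquad\P[S_n^\theta-n\varphi'(\theta)\in[0,\ell]]\geq\frac1{\sqrt n}.
\end{equation}
The second bound holds if first $\ell$ and then $n$ is large enough. By the first bound, for bounded $B$,
\begin{equation}\label{eq:upper}
m_n^B(y)\leq C(n+1)^{-1/2}e^{n\varphi(\theta)+\theta y},\qquad y\in\R,\ n\geq0 .
\end{equation}
The next lemma uses an observation from~\cite{ccsz}: a particle far to the right later produces very many particles near the origin.

\begin{lemma}\label{lem:top}
If $\varphi(0)>0$, then $\pi_0([0,\infty))<\infty$ a.s.
\end{lemma}

\begin{proof}
By convexity, $\varphi'(0)<0$. Delete every cluster which has more than $b$ atoms or an atom outside $[-b,b]$. In this proof $\varphi$ and $\chi_n$ refer to the truncated cluster. For large $b$ we still have $\varphi(0)>0$, $\varphi'(0)<0$ and $\varphi''(0)>0$. Choose $\delta>0$ such that, for $|\theta|\leq\delta$,
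$$
\varphi'(\theta)<0,\qquad\theta\varphi'(\theta)<\varphi(\theta),\qquad\varphi(2\theta)<2\varphi(\theta).
$$
For such $\theta$ let $y=-n\varphi'(\theta)$ and $Z=(T_y\chi_n)([0,\ell])$. By~\eqref{eq:be}, $\E[Z]\geq cn^{-1/2}e^{n\varphi(\theta)+\theta y}\to\infty$. Split pairs of particles according to the generation $i$ of their last common ancestor. By~\eqref{eq:upper} and $1/(n-i)\leq(i+1)/n$,
$$
\E[Z(Z-1)]\leq C\sum_{i=0}^{n-1}\frac{e^{i\varphi(2\theta)+2(n-i)\varphi(\theta)+2\theta y}}{n-i}\leq C(\E[Z])^2 .
$$
Hence $\P[Z>\frac12\E[Z]]\geq p>0$, uniformly in $\theta$ and large $n$. So there are $0<\alpha<\beta$ with the following property. For each $k$, if $\eta$ has an atom at a sufficiently large $y$, then $\P_\eta[\pi_n([0,\ell])>k]\geq p$ for all $n\in[\alpha y,\beta y]$. By Lemma~\ref{lem:apriori}, the atoms of $\pi_0$ are a.s.\ bounded above.
\end{proof}

\begin{lemma}\label{lem:finite}
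If $\E[\pi_0|\FFF_{-\infty}]$ is a.s.\ locally finite, then $\pi_0$ is a mixture of the processes $\Pi^\chi_\nu$ with $\nu=\sum_{\theta\in K_{\rm st}}c_\theta e_\theta$.
\end{lemma}

\begin{proof}
The support of $\sigma=J\otimes\delta_1$ generates a dense subgroup, since $J$ is non-lattice. By Lemma~\ref{lem:deny}, $\E[\pi_n|\FFF_{-\infty}]=\sum_{\theta\in K}c_\theta e_\theta$ with random coefficients. Also, $\sup_{y\in\pi_{-n}}u_n^f(y)\to0$ in probability. Indeed, if $\varphi(0)<0$, use~\eqref{eq:upper} with $\theta=0$. If $\varphi(0)>0$, use~\eqref{eq:upper} with $\theta=\lambda$ and Lemma~\ref{lem:top}. By Lemma~\ref{lem:identify} with $a=\infty$, the conditional Laplace functional of $\pi_0$ is $\exp\{-\sum_{\theta\in K}c_\theta L_\theta\}$. A zero $\theta\notin K_{\rm st}$ exists only if $\varphi(0)>0$, and then $L_\theta=0$ by Theorem~\ref{theo:finite}.
\end{proof}

\subsection{Proof of Part~1 of Theorem~\ref{theo:equilibrium}}
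For $f\in C_c^+$ put $f_1=-\log(1-u_1^f)$. A point process $\Xi$ is an equilibrium state if and only if
\begin{equation}\label{eq:invariance}
\E[e^{-\Xi(f_1)}]=\E[e^{-\Xi(f)}]\quad\text{for all }f\in C_c^+ .
\end{equation}
The function $f_1$ is continuous, and $f_1(y)\leq(T_yJ)(f)$ by Jensen's inequality. In particular, it is $e_\theta$-integrable for $\theta\in K$. So, for a Poisson start with intensity $\nu$, we can let $n\to\infty$ in $\E[e^{-\pi_n(f_1)}]=\E[e^{-\pi_{n+1}(f)}]$. Thus the processes $\Pi^\chi_\nu$ and their mixtures are equilibrium states.

For the converse we verify the assumption of Lemma~\ref{lem:finite}. The convexity of $x(\log^+x)^2$ gives $W_\theta(\log^+W_\theta)^2\leq\sum_{z\in\chi}e^{\theta z}(\log N+|\theta z|)^2$. By H\"older's inequality for the measure $\E\sum_{z\in\chi}$ and our moment assumption,
\begin{equation}\label{eq:moment}
\E[W_\theta(\log^+W_\theta)^2]\quad\text{is locally bounded in }\theta .
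\end{equation}
Let $\mu=\varphi'(\lambda)>0$. We need the following bound uniformly in $\theta$. For fixed $\theta$, precise asymptotics of this kind are given in~\cite{luo}.

\begin{lemma}\label{lem:lower}
There are a neighborhood $\Theta$ of $\lambda$ and $\ell,c>0$ such that, for all large $n$, all $\theta\in\Theta$ and $y=-n\varphi'(\theta)$,
$$
h_n^{[0,\ell]}(y)\geq cn^{-1/2}e^{n\varphi(\theta)+\theta y}.
$$
\end{lemma}

\begin{proof}
Choose a compact neighborhood $\Theta\subset(0,\infty)$ on which $\theta\varphi'(\theta)-\varphi(\theta)\geq3\delta>0$. Apply Section~\ref{sec:tree} to the cluster $T_{-\varphi(\theta)/\theta}\chi$, with $\theta$ in place of $\lambda$. Then $\E[V_1]\geq3\delta$. By~\eqref{eq:be}, the event $F=\{S_n-\E[S_n]\in[0,\ell]\}$ has probability at least $n^{-1/2}$. Give each particle in $[0,\ell]$ the reciprocal of the number of particles within distance $\ell$ of it as its weight. The weights add up to at most $1$, so~\eqref{eq:palm} yields
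$$
h_n^{[0,\ell]}(y)\geq e^{n\varphi(\theta)+\theta y-\theta\ell}\,\E\big[1_F/\rho_n([-\ell,\ell])\big].
$$
Let $k\leq n$ and $r\geq1$. We use Chernoff's bound and~\eqref{eq:moment}, and apply~\eqref{eq:be} to the steps not involved in the event. Since $k(n-k+1)\geq n$, this gives
\begin{align*}
\P[F,\ V_k<2\delta k-r]&\leq Cn^{-1/2}\sqrt k\,e^{-c(k+r)},\\
\P[F,\ \log\hat W_k>\delta k+r]&\leq Cn^{-1/2}(\delta k+r)^{-2}.
\end{align*}
Fix $r$ so large that these bounds add up over $k$ to at most $\frac12n^{-1/2}$. With probability at least $\frac12n^{-1/2}$, the event $F$ then occurs together with $\sum_{k\leq n}\hat W_ke^{-V_k}\leq C$. Now use~\eqref{eq:mean} and Jensen's inequality conditionally on $\AAA$.
\end{proof}

Write $h_n=h_n^{[0,\ell]}$ and let $\delta>0$ be small. Since $\varphi\geq0$ on $[\lambda,\lambda+\delta]$, Lemma~\ref{lem:lower} gives, for large $k$,
$$
h_n(y)\geq ck^{-1/2}e^{-(\lambda+\delta)k}\quad\text{if }y\in[-k-1,-k]\text{ and }\frac{k+1}{\varphi'(\lambda+\delta)}\leq n\leq\frac k\mu .
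$$
These $n$ form a fixed positive proportion of $[1,k/\mu]$. By Lemma~\ref{lem:apriori}, $\pi_0([-k-1,-k])=O(k^{1/2}e^{(\lambda+\delta)k})$ a.s. Hence
\begin{equation}\label{eq:growth}
\int_{(-\infty,0]}e^{\theta y}\pi_0(dy)<\infty\quad\text{a.s.\ for every }\theta>\lambda .
\end{equation}

Fix a bounded set $B$ and a small $\delta>0$, and let $n$ be large. If $|y+\mu n|\leq\delta n$, then $m_n^B(y)\leq Ch_n(y)$ by~\eqref{eq:upper} and Lemma~\ref{lem:lower}. For all other $y$, Chernoff's bound gives
$$
m_n^B(y)\leq Ce^{\lambda y}\,\P[y+S_n^\lambda\in B]\leq Ce^{\lambda y-c|y|}.
$$
By Lemma~\ref{lem:apriori} and~\eqref{eq:growth}, the integrals of $m_n^B$ with respect to $\pi_0$ over $(-\infty,0]$ are tight. So are the integrals over $(0,\infty)$. If $\varphi(0)>0$, this follows from Lemma~\ref{lem:top} and~\eqref{eq:upper}. If $\varphi(0)<0$, the other zero of $\varphi$ is negative, and we apply the above argument to the reflected system.

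Thus $\E[\pi_0(B)|\FFF_{-n}]=\pi_{-n}(m_n^B)$ is tight. By~\eqref{eq:fatou}, Lemma~\ref{lem:finite} applies.\qed

\subsection{Crossing estimates in the boundary case}
Let $K=\{\lambda\}$, and rescale so that $\lambda=1$. Then $\varphi(0)>0$, and the random walk $S_n$ is centered. We write $x_v$ and $t_v$ for the position and the time of a particle $v$. For a system started at time $0$, let $\CCC_a$ be the set of particles in $(a,\infty)$ which have no earlier ancestor in $(a,\infty)$ from time $0$ on.

We use the spinal decomposition~\cite{lyons}. Start from one particle at $y$ and mark a particle $v$ of generation $n$ with weight $e^{x_v-y}$. Then the line of $v$ is distributed as $(y+S_k)_{k\leq n}$. Its siblings in generation $k$ are located at $y+S_{k-1}+z$, $z\in\kappa_k$, and start independent ordinary branching random walks. In particular, with $\tau=\min\{k\geq0:y+S_k>a\}<\infty$,
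\begin{equation}\label{eq:line}
\E_{\delta_y}\sum_{v\in\CCC_a}e^{x_v}g(x_v,t_v)=e^y\,\E[g(y+S_\tau,\tau)],\qquad g\geq0 .
\end{equation}
We also use the ballot estimate~\cite[Lemma~A.1]{aidekon_shi}: for $b,b'\geq0$ and $n\geq1$,
\begin{equation}\label{eq:ballot}
\P\big[\max_{k\leq n}S_k\leq b,\ b-S_n\in[b',b'+1]\big]\leq C(1+b)(1+b')n^{-3/2}.
\end{equation}
Apply the Markov property at the first visit to $I_i=[a-i-1,a-i]$, $i\geq0$. By~\eqref{eq:be} and~\eqref{eq:ballot}, uniformly in $y$ and $a$,
\begin{equation}\label{eq:green}
\sum_{k\geq0}\P[k<\tau,\ y+S_k\in I_i]\leq1+C\sum_{k\geq1}\min\big(k^{-1/2},(1+i)^2k^{-3/2}\big)\leq C(1+i).
\end{equation}

\begin{lemma}\label{lem:crossing}
\begin{enumerate}
\item The function $p_k(y)=\P[y+\max\chi_k\geq0]$ satisfies $p_k(y)\leq C(k+1)^{-5/4}e^y$ for $y\geq0$. Consequently, $\sum_kp_k(y)=o(e^y)$ as $y\to\infty$.
\item Let $q_j(y)=\P_{\delta_y}[\exists v\in\CCC_0:t_v=j,\ x_v\leq\ell]$. There are $\ell,\delta>0$ such that, for all large $k$ and $y\in[-2k,-k]$,
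$$
\sum_{\delta k^2\leq j\leq k^2/\delta}q_j(y)\geq ce^y,\qquad\sup_{j\geq\delta k^2}q_j(y)\leq Ck^{-2}e^y .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $k\geq2$ and $y\leq2\log k$. By~\eqref{eq:line}, the probability that some particle ever exceeds $y+2\log k$ is at most $k^{-2}$. Consider the particles in $[0,\infty)$ at time $k$ whose lines do not exceed this level. By~\eqref{eq:ballot}, their expected number is at most $Ce^y(\log k)^3k^{-3/2}$. This proves the bound. The last claim follows by dominated convergence, as $p_k\leq1$.

(2) By~\eqref{eq:ballot}, $q_j(y)\leq Ce^ykj^{-3/2}$, which gives the upper bound. For the lower bound take $a=0$ and put
$$
\Gamma=\sum_{n=1}^\tau e^{y+S_{n-1}}\hat W_n\geq e^{y+S_\tau}.
$$
By~\eqref{eq:green},
$$
\P[\Gamma>e^\ell]\leq\E\sum_{n=1}^\tau\min(1,e^{y+S_{n-1}-\ell}\hat W_n)\leq C\sum_{i\geq0}(1+i)\,\E[\min(1,e^{-i-\ell}\hat W)].
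$$
Since $\E[(\log^+\hat W)^2]<\infty$ by~\eqref{eq:moment}, this is at most $\frac14$ for large $\ell$. By Donsker's theorem, for small $\delta$ and large $k$, the time $\tau$ lies in $I=[\delta k^2,k^2/\delta]$ with probability at least $\frac34$.

Clearly, $\sum_{j\in I}q_j(y)$ is at least the expectation of $\sum_{v\in\CCC_0}1_{\{t_v\in I,\,x_v\leq\ell\}}/|\CCC_0|$. Apply the spinal decomposition in each generation. By~\eqref{eq:line}, a sibling at $x$ contributes on average at most $e^x$ particles to $\CCC_0$. So the conditional mean of $|\CCC_0|$ given the spine and its siblings is at most $1+\Gamma$. Jensen's inequality gives
$$
\sum_{j\in I}q_j(y)\geq\frac{e^y}{e^\ell(1+e^\ell)}\,\P[\Gamma\leq e^\ell,\ \tau\in I]\geq ce^y .
$$
This is the lower bound.
\end{proof}

\begin{lemma}\label{lem:linear}
For every $a\in\R$ and almost every realization $\eta$ of $\pi_0$,
$$
D_a(\eta):=\sup_{n\geq1}\frac1n\,\E_\eta\sum_{v\in\CCC_a,\ t_v\leq n}e^{x_v}<\infty .
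$$
\end{lemma}

\begin{proof}
Let $G_k=\int_{[-2k,-k]}e^y\eta(dy)$. For $\delta k^2\leq j\leq k^2/\delta$, the numbers $\int_{[-2k,-k]}q_j\,d\eta$ are at most $CG_k/k^2$, and they add up to at least $cG_k$. So at least $c'k^2$ of them are at least $c'G_k/k^2$. Since $q_j\leq h_j^{[0,\ell]}$, Lemma~\ref{lem:apriori} forces $G_k=O(k^2)$. Summing over dyadic $k$ and using Lemma~\ref{lem:top}, we get
$$
\int e^{(1+s)y}\eta(dy)=O(s^{-2}),\qquad s\downarrow0 .
$$
By~\eqref{eq:line} and Doob's inequality, the expectation in the lemma is at most
$$
e^{n\varphi(1+s)-sa}\int e^{(1+s)y}\eta(dy).
$$
Take $s=n^{-1/2}$ and use $\varphi(1+s)=O(s^2)$.
\end{proof}

\begin{lemma}\label{lem:lines}
Almost surely, every ancestral line tends to $-\infty$ as time tends to $-\infty$.
\end{lemma}

\begin{proof}
Fix $a\in\Z$. Let $E_{k,t}$ be the event that some particle of $\pi_0$ in $[a,\infty)$ has an ancestor in $(a,\infty)$ at a time in $[-t,-k]$. Shift time by $t$. The event then requires that some $v\in\CCC_a$ with $t_v\leq t-k$ has a descendant in $[a,\infty)$ at time $t$. Under $\P_\eta$, the expected number of such $t\leq n$ is at most
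$$
\E_\eta\sum_{v\in\CCC_a,\ t_v\leq n}\ \sum_{j\geq k}p_j(x_v-a)\leq Ce^{-a}k^{-1/4}D_a(\eta)\,n .
$$
The events $E_{k,t}$ increase with $t$. Therefore
$$
\P\Big[\bigcup_tE_{k,t}\Big]=\lim_{n\to\infty}\frac1n\sum_{t=1}^n\P[E_{k,t}]\leq\E\big[\min(1,Ce^{-a}k^{-1/4}D_a(\pi_0))\big].
$$
This tends to $0$ as $k\to\infty$. Since $a$ is arbitrary, the claim follows by stationarity.
\end{proof}

\subsection{Proof of Part~2 of Theorem~\ref{theo:equilibrium}}
\emph{Step 1: records.}
We pass to ladder points, a device used in the boundary case by Biggins and Kyprianou~\cite{biggins_kyprianou}. Call a particle a \emph{record} if it lies strictly to the right of all its earlier ancestors. A \emph{successor} of $v$ is a descendant which is the first after $v$ on its line to lie strictly to the right of $v$. Successors of records are records. By Lemma~\ref{lem:lines}, each record is a successor of exactly one record, and each ancestral line contains a last record.

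By~\eqref{eq:line}, the space-time displacements of the successors of a particle have intensity
$$
\sigma(\cdot)=\E\big[e^{-S_\tau};\ (S_\tau,\tau)\in\cdot\,\big],\qquad\tau=\min\{k:S_k>0\}.
$$
Its total mass $|\sigma|$ is less than $1$, and $\int e^{\theta x}\sigma(dx\times\Z)=1$ only for $\theta=1$. Suppose that a character $e^{itx}\omega^n$ of $\R\times\Z$ equals $1$ on the support of $\sigma$. In the Wiener--Hopf factorization~\cite[XVIII.3]{feller} of $1-\omega\E[e^{itS_1}]$, the factor $1-\E[\omega^\tau e^{itS_\tau}]$ then vanishes. Hence $\omega\E[e^{itS_1}]=1$, and the non-lattice assumption gives $t=0$ and $\omega=1$. So the support of $\sigma$ generates a dense subgroup.

Let $\gamma$ be the conditional intensity, given $\FFF_{-\infty}$, of the records in $\R\times\Z$. By the above, $\gamma=\gamma*\sigma$. We check that $\gamma$ is locally finite. Let $\Lambda_j(\eta)$ be the $\P_\eta$-expected number of particles in $(a,\infty)$ at time $j$ which lie strictly to the right of their earlier ancestors from time $0$ on. Each such particle is reached from a member of $\CCC_a$ by a chain of successors. Hence
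$$
\frac1n\sum_{j=1}^n\Lambda_j(\eta)\leq D'(\eta):=\frac{e^{-a}D_a(\eta)}{1-|\sigma|}.
$$
It follows that $\liminf_j\P[\Lambda_j(\pi_0)>k]\leq\E[\min(1,D'(\pi_0)/k)]$, which tends to $0$ as $k\to\infty$. Given $\FFF_{-j}$, the expected number of records in $(a,\infty)$ at time $0$ is at most $\Lambda_j(\pi_{-j})$. So $\gamma$ is locally finite by~\eqref{eq:fatou}. By Lemma~\ref{lem:deny}, there is an $\FFF_{-\infty}$-measurable $M\in[0,\infty)$ with $\gamma(\cdot\times\{n\})=Me_1$ for all $n$.

\medskip\noindent\emph{Step 2: the conditional law.}
Let $a\in\R$. Decomposing each ancestral line at its last record, we get $\E[\pi_n^a|\FFF_{-\infty}]=M\nu^a$, where
$$
\nu^a(dx)=R(a-x)e^{-x}dx,\qquad R(u)=\sum_{k\geq0}\P\big[\max_{i\leq k}S_i\leq0,\ S_k\geq-u\big].
$$
The function $R$ is finite by~\eqref{eq:ballot}. By~\eqref{eq:upper}, $u_n^{f,a}\to0$ uniformly on $(-\infty,a]$, so Lemma~\ref{lem:identify} applies. The quantity $L^a(f)=\liminf_n\nu^a(u_n^{f,a})$ increases with $a$ to a limit $L_*(f)\in[0,\infty]$, which depends only on $f$ and the law of $\chi$. By Lemma~\ref{lem:lines}, $\pi_n^a\uparrow\pi_n$. Thus, with $0\cdot\infty=0$,
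\begin{equation}\label{eq:conditional}
\E[e^{-\pi_n(f)}|\FFF_{-\infty}]=e^{-ML_*(f)},\qquad f\in C_c^+,\ n\in\Z .
\end{equation}
Since $T_z\nu^a=e^z\nu^{a+z}$, we also have
\begin{equation}\label{eq:shift}
L_*(f(\cdot+z))=e^zL_*(f),\qquad z\in\R .
\end{equation}

\medskip\noindent\emph{Step 3: a non-trivial equilibrium state exists.}
At each time $0,-1,-2,\ldots$ let an independent Poisson number of particles, with mean $e^b$, immigrate at the point $-b<0$. The resulting population $\Xi_b$ at time $0$ satisfies
$$
-\log\E[e^{-\Xi_b(g)}]=\mathcal L_b(g):=e^b\sum_{k\geq0}u_k^g(-b).
$$
Fix $f\in C_c^+$, let $f_1$ be as in~\eqref{eq:invariance}, and let $0\leq g\leq f$ or $0\leq g\leq f_1$. Note that $u_k^{f_1}=u_{k+1}^f$ and $f_1(x)\leq Ce^{2x}$. For $a>0$ we separate the members of $\CCC_a$ and their descendants from the other particles. By~\eqref{eq:green} and~\eqref{eq:line},
$$
\mathcal L_b(g)\leq C\sum_{i\geq0}(1+i)\sup_{x\in I_i}e^{-x}g(x)+\sup_{x>a}e^{-x}\sum_{k\geq0}u_k^f(x).
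$$
The right-hand side does not depend on $b$. Its last term tends to $0$ as $a\to\infty$, by Lemma~\ref{lem:crossing}(1). Consequently,
$$
\lim_{s\downarrow0}\sup_b\mathcal L_b(sf)=0,\qquad\lim_{r\to\infty}\sup_b\mathcal L_b(f_11_{\{|x|>r\}})=0 .
$$
By the first relation, $\Xi_b$ converges weakly to a point process $\Xi$ along some sequence $b\to\infty$. By the second, $\E[e^{-\Xi_b(f_1)}]\to\E[e^{-\Xi(f_1)}]$ along this sequence. We have $\mathcal L_b(f_1)=\mathcal L_b(f)$ as soon as $f(-b)=0$. So $\Xi$ satisfies~\eqref{eq:invariance}. If $f\geq1_{[0,\ell]}$, then Lemma~\ref{lem:crossing}(2) gives $\mathcal L_b(f)\geq c$ for large $b$. Hence $\Xi$ is non-empty with positive probability.

\medskip\noindent\emph{Step 4: conclusion.}
Apply~\eqref{eq:conditional} to the equilibrium state $\Xi$. Then $\P[M>0]>0$. By separability, the exceptional null set can be chosen independently of $f$. Given $\FFF_{-\infty}$, the processes $\pi_0$ and $\pi_1$ have the same law, and $\pi_1$ arises from $\pi_0$ by one step of the dynamics. So, for some $m>0$, $e^{-mL_*}$ is the Laplace functional of an equilibrium state, and $L_*\not\equiv0$.

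By~\eqref{eq:shift}, a suitable shift $\Pi_*$ of this state has Laplace functional $e^{-L_*}$, and $T_z\Pi_*$ has Laplace functional $\exp\{-e^zL_*\}$. Letting $z\to\infty$ shows that $\Pi_*$ is a.s.\ non-empty. All independent random shifts of $\Pi_*$ are equilibrium states. Conversely, by~\eqref{eq:conditional}, every equilibrium state is such a shift, with $Z$ distributed as $\log M$. Finally, $K_{\rm st}$ is empty, so Lemma~\ref{lem:finite} shows that the intensity of $\Pi_*$ is not locally finite.\qed

\begin{thebibliography}{99}

\bibitem{aidekon_shi}
E.~A\"{\i}d\'ekon and Z.~Shi.
Weak convergence for the minimal position in a branching random walk: a simple proof.
\emph{Period. Math. Hungar.}, 61:43--54, 2010.

\bibitem{alsmeyer_iksanov}
G.~Alsmeyer and A.~Iksanov.
A log-type moment result for perpetuities and its application to martingales in supercritical branching random walks.
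\emph{Electron. J. Probab.}, 14:289--313, 2009.

\bibitem{biggins_kyprianou}
J.~D. Biggins and A.~E. Kyprianou.
Fixed points of the smoothing transform: the boundary case.
\emph{Electron. J. Probab.}, 10:609--631, 2005.

\bibitem{bcg}
M.~Bramson, J.~T. Cox, and A.~Greven.
Invariant measures of critical spatial branching processes in high dimensions.
\emph{Ann. Probab.}, 25:56--70, 1997.

\bibitem{ccsz}
X.~Chen, A.~Chowdhury, A.~Shekhar, and S.~Zhu.
Locally finite fixed points of branching Brownian motion.
arXiv:2608.23202, 2026.

\bibitem{cgs}
X.~Chen, C.~Garban, and A.~Shekhar.
The fixed points of branching Brownian motion.
\emph{Probab. Theory Related Fields}, 185:839--884, 2023.

\bibitem{deny}
J.~Deny.
Sur l'\'equation de convolution $\mu=\mu*\sigma$.
\emph{S\'eminaire Brelot--Choquet--Deny. Th\'eorie du potentiel}, 4, expos\'e 5, 1959--1960.

\bibitem{esseen}
C.~G. Esseen.
On the concentration function of a sum of independent random variables.
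\emph{Z. Wahrsch. Verw. Gebiete}, 9:290--308, 1968.

\bibitem{feller}
W.~Feller.
\emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed.
Wiley, 1971.

\bibitem{goldie_maller}
C.~M. Goldie and R.~A. Maller.
Stability of perpetuities.
\emph{Ann. Probab.}, 28:1195--1218, 2000.

\bibitem{kabluchko}
Z.~Kabluchko.
Persistence of competing systems of branching random walks.
arXiv:1103.5865, March 2011; all our references are to this version.
Published as: Persistence and equilibria of branching populations with exponential intensity.
\emph{J. Appl. Probab.}, 49:226--244, 2012.

\bibitem{kallenberg}
O.~Kallenberg.
Stability of critical cluster fields.
\emph{Math. Nachr.}, 77:7--43, 1977.

\bibitem{lmw}
A.~Liemant, K.~Matthes, and A.~Wakolbinger.
\emph{Equilibrium Distributions of Branching Processes}.
Akademie-Verlag, 1988.

\bibitem{liggett}
T.~M. Liggett.
Random invariant measures for Markov chains, and independent particle systems.
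\emph{Z. Wahrsch. Verw. Gebiete}, 45:297--313, 1978.

\bibitem{luo}
L.~Luo.
Precise upper deviation estimates for the maximum of a branching random walk.
\emph{Electron. J. Probab.}, 30, Paper No.~18, 2025. arXiv:2403.03687.

\bibitem{lyons}
R.~Lyons.
A simple path to Biggins' martingale convergence for branching random walk.
In \emph{Classical and Modern Branching Processes}, IMA Vol. Math. Appl. 84, pages 217--221. Springer, 1997.

\bibitem{stone}
C.~Stone.
The growth of a random walk.
\emph{Ann. Math. Statist.}, 40:2203--2206, 1969.

\end{thebibliography}
\end{document}
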